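\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,framed}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algo}{Algorithm}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\ID}{\operatorname{ID}}

\title{\textbf{Work-Efficient Deterministic Parallel Connectivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study deterministic parallel algorithms for the connected components of an undirected graph with $n$ vertices and $m$ edges, all of whose components have diameter at most $D$. Recent algorithms solve this problem in $O(\log D+\log\log n)$ parallel rounds with linear resources per round. They process every edge in every round, and on a PRAM they are also randomized.

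We give a deterministic CRCW PRAM algorithm with time $O(\log D+(\log\log n)^2)$ and total work $O((m+n)\,\alpha(m,n))$, where $\alpha$ is the inverse Ackermann function. Thus the work bound of the classical $O(\log n)$-time algorithm of Cole and Vishkin can be attained in sublogarithmic time whenever $D=n^{o(1)}$.

For Massively Parallel Computation (MPC) with low local space, we give a deterministic algorithm with $O(\log D+\log\log_{m/n}n)$ rounds that sends only $O(m+n)$ words over its entire execution.
\end{abstract}

\section{Introduction}

A sequential algorithm finds the connected components of a graph in linear time. A parallel algorithm should therefore be judged by two measures: its running time, and its \emph{work}, the total number of operations it performs.

On the CRCW PRAM, Shiloach and Vishkin \cite{SV82} obtained deterministic time $O(\log n)$ with $O(m+n)$ processors. Cole and Vishkin \cite{CV91} reduced the work to $O((m+n)\alpha(m,n))$, and Gazit \cite{Gaz91} made it linear using randomization.

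Faster algorithms for graphs of small diameter were first found in the \emph{Massively Parallel Computation} (MPC) model \cite{KSV10}. There, machines with $S=\Theta(n^{\delta})$ words of \emph{local space} compute in synchronous rounds, and each machine sends and receives $O(S)$ words per round. The \emph{global space}, summed over the machines, is $O(m+n)$. Let $D$ bound the diameter of every component. Andoni et al.\ \cite{ASSWZ18} gave a randomized algorithm with $O(\log D\cdot\log\log_{m/n}n)$ rounds, and Behnezhad et al.\ \cite{BDELM19} improved this to $O(\log D+\log\log_{m/n}n)$. Coy and Czumaj \cite{CC22} achieved the latter bound deterministically. Fischer et al.\ \cite{FGG22} then reduced the total computation to within a polylogarithmic factor of linear.

Liu et al.\ \cite{LTZ20} carried the randomized bound over to a CRCW PRAM with $O(m+n)$ processors. This raised two questions.

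The first concerns \emph{randomness}. Coy and Czumaj \cite{CC22} asked for a similar deterministic PRAM bound. Farhadi et al.\ \cite{FLS24} asked for any sublogarithmic deterministic bound of this kind, and noted that none was known even with suboptimal work.

The second concerns \emph{work}. The algorithms for small diameter relabel all edges in every round, so their work, or their communication, is at least $m$ times the number of rounds. The usual remedy is to sample edges at random, but sampling can greatly increase the diameter. Farhadi et al.\ \cite{FLS24} obtained linear work with a randomized algorithm whose time depends on the spectral gap in place of the diameter.

\subsection{Our contribution}

We address both questions with one algorithm.

\begin{framed}\noindent
\textbf{Main Theorem I (Theorem \ref{thm:pram}).} \emph{The connected components of a graph given by adjacency arrays can be found deterministically on an ARBITRARY CRCW PRAM in $O(\log D+(\log\log n)^2)$ time with $O((m+n)\alpha(m,n))$ work.}
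\end{framed}

The work equals that of Cole and Vishkin, and it is linear already for $m\ge n\log^*n$. The time is always $O(\log n)$, and it is $O((\log\log n)^2)$ for polylogarithmic diameter. Under the 1-vs-2 cycles conjecture, $\Omega(\log D)$ rounds are needed even on an MPC when $D\ge\log^{1+\Omega(1)}n$ \cite{BDELM19}. Our time bound is therefore conditionally optimal whenever $\log D\ge(\log\log n)^2$. The algorithm addresses $O((m+n)n^{\varepsilon})$ cells of uninitialized memory, for any fixed $\varepsilon>0$.

On an MPC we obtain the round complexity of \cite{CC22} with no factor $\alpha$ in the communication.

\begin{framed}\noindent
\textbf{Main Theorem II (Theorem \ref{thm:mpc}).} \emph{For every constant $0<\delta<1$, the connected components of a graph can be found deterministically in $O(\log D+\log\log_{m/n}n)$ rounds on an MPC with $O(n^\delta)$ local space and $O(m+n)$ global space, sending $O(m+n)$ words in total.}
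\end{framed}

Neither algorithm needs to know $D$. Our PRAM result falls short of the ideal in two respects. Its additive term is $(\log\log n)^2$, where the randomized algorithm of \cite{LTZ20} has $\log\log n$, and the factor $\alpha$ remains for very sparse graphs.

\subsection{Our approach}

The core of the paper is a deterministic substitute for edge sampling (Theorem \ref{thm:sparse}). It reduces the number of edges by a polylogarithmic factor. It only identifies connected vertices and deletes loops and parallel edges, so it never increases the diameter.

Its main tool is a procedure that we call a \emph{sweep} (Section \ref{sec:sweep}). As in \cite{CV91}, we examine only a small part of each adjacency list at a time. As in \cite{BDELM19}, vertices have \emph{levels} that rise asynchronously. We cut each block of an adjacency list into $q$ portions, and we arrange that every two steps the block either disposes of a portion or rises by a level. With $L$ levels the sweep ends after $O(L+q)$ steps, each of which reads a $1/q$ fraction of the graph. Taking $q=\Theta(L)$ gives linear work.

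A sweep needs the number of vertices to be somewhat smaller than the size of the input. Section \ref{sec:first} provides this initial reduction, and it is the only source of the factor $\alpha$. On an MPC we avoid that factor by transmitting identifiers a few bits at a time along fixed routes.

Once the graph is sparse, polylogarithmic overheads are free. On an MPC we can then call \cite{CC22}. On a PRAM, one deterministic selection of leaders costs us $O(\log\log n)$ time. We therefore perform $\Theta(\log\log n)$ doubling steps between two selections, and we show that each such phase divides a suitable path weight by $\Omega(\log n)$ (Section \ref{sec:conn}).

\section{Preliminaries}

The input $G$ is a simple graph with $m\ge1$, and we take $D\ge2$. Logarithms are binary, and $\log\log_{m/n}n$ stands for $\log(2+\log n/\log(2+m/n))$. We write
\[
M=2(m+n),\qquad \lambda=\lceil\log M\rceil,\qquad \kappa=\lceil\log\lambda\rceil .
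\]
These symbols always refer to the input, and we assume that $M$ exceeds a sufficiently large constant. Note that $\lambda=\Theta(\log n)$ and $\kappa=\Theta(\log\log n)$.

Let $A_0(x)=x+1$, and let $A_{h+1}(x)$ be the result of applying $A_h$ to $x$ exactly $x+1$ times. Then $\alpha(m,n)=\min\{h\ge1:A_h(\lceil m/n\rceil)>\log n\}$.

\subsection{Graph connectivity and moves}

The task is to label the vertices so that two labels are equal exactly when the vertices are connected. We represent an edge by two opposite \emph{arcs}, called \emph{twins}. An arc $(u,v)$ has \emph{tail} $u$ and \emph{head} $v$. On a PRAM, the input is an array of arcs in which arcs with the same tail are consecutive.

\begin{definition}
A \emph{move} is a map $\varphi$ on the vertices of the current graph such that $\varphi(u)=\varphi(v)$ only if $u$ and $v$ are connected. Applying it replaces the vertex set by its image and each arc $(u,v)$ by $(\varphi(u),\varphi(v))$.
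\end{definition}

A move preserves the components and does not increase distances. It is applied once and is not iterated: if $u$ moves to $v$ while $v$ moves to $w$, then afterwards the name $v$ represents the old $u$.

To \emph{reduce} a graph means to apply moves, delete loops and parallel copies, and \emph{retire} vertices that have no non-loop arcs. A retired vertex represents a whole component and receives a unique label. We record the maps and compose them backwards at the end, which costs no more than producing them.

\begin{definition}
A graph is \emph{$\rho$-blocked} if its vertex names lie in a range of size $O(M/\rho)$ and its arcs are stored in an array of $O(M/\rho)$ \emph{blocks} of $\rho$ cells each. Cells may be empty. All arcs in a block have the same tail, the \emph{owner} of the block. The twin of every stored non-loop arc is also stored.
\end{definition}

\subsection{Basic algorithmic techniques on a PRAM}

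Words have $\Theta(\log n)$ bits and support the usual arithmetic and bit operations. If several processors write to one cell, an arbitrary one succeeds. Every step of our algorithms performs operations indexed by a known range $1,\dots,X$, and contributes $X$ to the work. Hence time $T$ and work $W$ give time $O(T+W/p)$ on $p$ processors, with no further scheduling. We omit additive polylogarithmic terms from work bounds.

\begin{lemma}[Goldberg and Zwick \cite{GZ95}]\label{lem:gz}
Given polynomially bounded integers $a_1,\dots,a_X\ge0$, one can deterministically compute integers $0=y_0,y_1,\dots,y_X$ with $y_i-y_{i-1}\ge a_i$ and $y_X\le2\sum_ia_i$, in $O(\log\log X)$ time and $O(X)$ work.
\end{lemma}

In particular, $k$ marked entries of an array can be given distinct numbers in a range of size at most $2k$. We call this \emph{compaction}. The next lemma collects variants of standard tools, which we prove in Appendix \ref{app}.

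\begin{lemma}\label{lem:tools}
The following tasks on $X=O(M)$ items can be performed deterministically.
\begin{enumerate}
\item[(a)] \emph{Election.} Items have keys of $O(\lambda)$ bits. For each key, one item is elected and made known to all items with that key. This takes $O(1)$ time and $O(X)$ work.
\item[(b)] \emph{Grouping.} Some items point to one other item each. We find disjoint trees of pointers, each with at least two items, that cover all pointing items and use at least half of the pointers. Each covered item learns the root of its tree. This takes $O(\kappa)$ time and $O(X)$ work.
\item[(c)] \emph{Linking.} Items with equal keys are joined into circular lists, one per key. This takes $O(\kappa)$ time and $O(\kappa X)$ work.
\item[(d)] \emph{Packing.} Let $\rho$ be a power of two. Items that form $\nu$ circular lists are placed into $O(\nu+X/\rho)$ blocks of $\rho$ cells, each block taking items from one list. This takes $O(\kappa\log(2\rho))$ time and $O(X+\rho\nu)$ work.
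\end{enumerate}
\end{lemma}

\subsection{Basic algorithmic techniques on low space MPC}

Sorting and prefix computations on $X=O(M)$ items take $O(1)$ deterministic rounds and $O(X)$ global space \cite{GSZ11}, and hence $O(X)$ communication. It follows that a PRAM step with $X$ operations on $O(M)$ cells takes $O(1)$ rounds and $O(X)$ communication: we sort the requests by address, forward one request per address, and distribute the answers by a prefix computation. Coordinating the machines costs $O(M/S)$ words per round, which is negligible. We also use two results of Coy and Czumaj.

\begin{theorem}[\cite{CC22}]\label{thm:cc}
Consider a simple graph with $n'$ vertices and $m'$ edges, on an MPC with local space $O(n'^{\delta})$ and global space $O(n'+m')$. The following can be done deterministically.
\begin{enumerate}
\item[(a)] If no vertex is isolated, contract edges in $O(1)$ rounds so that at most $0.99n'$ vertices remain.
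\item[(b)] If all components have diameter at most $D$, find them in $O(\log D+\log\log_{m'/n'}n')$ rounds.
\end{enumerate}
\end{theorem}

\section{A first reduction of the number of vertices}\label{sec:first}

Let $r_0$ be the least power of two with $r_0^2\ge\kappa$, and put $s=r_0^2=\Theta(\kappa)$.

\begin{theorem}\label{thm:first}
One can deterministically reduce $G$ to an $s$-blocked graph
\begin{itemize}
\item on a PRAM, in $O(\kappa^2)$ time and $O(M\alpha(m,n))$ work, and
\item on an MPC, in $O(\kappa)$ rounds with $O(M)$ communication.
\end{itemize}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:first} on a PRAM}

Let $d=\lfloor\log(M/n)\rfloor\ge1$ and $r=\log s$. If $d\ge r$, then $n\le M/s$, and it suffices to pack the adjacency lists. Otherwise we construct graphs $G=G_d,G_{d+1},\dots,G_r$. Each vertex of $G_i$ keeps a circular list of arcs that leave it, and this list includes all its non-loop arcs. We do not rewrite the arcs. To inspect an arc we make a \emph{query}, which returns the image in $G_i$ of its original head.

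\begin{framed}
\begin{algo}[Constructing $G_{i+1}$ from $G_i$]\leavevmode
\begin{enumerate}
\item Each vertex inspects the arcs of its list one by one and deletes those that are loops. If the list becomes empty, the vertex retires. If it finds a non-loop arc, it stops and points to the head. If it has deleted $s$ arcs without either event, it stops and is \emph{idle}.
\item Apply Lemma \ref{lem:tools}(b) to the pointers, and move each tree to its root.
\item For every pointer used in a tree, exchange the list successors of its arc and of the twin of that arc.
\item Compact the set of vertices.
\end{enumerate}
\end{algo}
\end{framed}

The arcs in step 3 were not loops, so both are still in their lists. Since the used pointers form a forest, the exchanges join the lists of each tree into one circular list.

Let $n_i$ be the number of vertices of $G_i$, and let $e_i$ of them become idle. Then $n_{i+1}\le n_i/2+e_i$. Each arc is deleted at most once, so $\sum_ie_i\le M/s$. Since $n_d\le M/2^d$, we obtain
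\begin{equation}\label{eq:ni}
n_i\le M/2^i+M/s\le 2M/2^i\qquad(d\le i\le r).
\end{equation}
Every inspection deletes an arc or ends step 1 for a vertex, so there are $O(M)$ inspections in all. We answer their queries with Ackermann-type shortcuts, in the spirit of \cite{Yao82,AS87}.

\begin{claim}
Let $h\ge1$ be least with $A_h(d)>r$. With $O(hM)$ additional work and $O(h)$ additional time per graph $G_i$, each query can be answered in $O(h)$ steps. Moreover, $h\le\min\{r,\alpha(m,n)+2\}$.
\end{claim}

\begin{proof}
Consider the ordered tree of height $h$ whose nodes are numbered $d,d+1,\dots$ in preorder, and in which every node $i$ of depth less than $h$ has $i+1$ children. Let $B_g(i)$ be the first number after a subtree of height $g$ with root $i$. Then $B_0(i)=i+1$, and $B_{g+1}(i)$ results from applying $B_g$ to $i+1$ exactly $i+1$ times. Hence $B_g\ge A_g$, and the tree contains the nodes $d,\dots,r$. Only these nodes are needed. One processor finds them, together with $h$, in $\poly(r)$ time.

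For each node $j$ with parent $i$, we store the map from $G_i$ to $G_j$. A query follows the at most $h$ maps on the path from the root to the current node. When $G_j$ is created, the node $j-1$ lies in the subtree of $i$. So we obtain the new map by composing the maps on the path from $i$ to $j-1$ with the map from $G_{j-1}$ to $G_j$. By \eqref{eq:ni}, the total work is $O(\sum_ih(i+1)M/2^i)=O(hM)$.

Since $A_r(d)>r$, we have $h\le r$. Further, $A_2(d)\ge2^{d+1}>M/n\ge\lceil m/n\rceil$. Writing $\alpha=\alpha(m,n)$, we get
\[
A_{\alpha+2}(d)\ge A_{\alpha+1}(A_{\alpha+1}(d))\ge A_\alpha(\lceil m/n\rceil)>\log n\ge r.\qedhere
\]
\end{proof}

We schedule step 1 in batches of $1,2,4,\dots$ inspections per vertex. After each batch we compact the vertices that have not stopped. A vertex that enters the batch of size $2^t$ has already made $2^t-1$ inspections, so only a constant factor of work is wasted.

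Each $G_i$ thus takes $O(sh+\kappa\log s)$ time, and all of them together take $O(\kappa\log^2\kappa)$ time and $O(hM)$ work. Finally we rename the endpoints of the remaining arcs by queries, and pack the at most $2M/s$ lists by Lemma \ref{lem:tools}(d). \qed

\subsection{Proof of Theorem \ref{thm:first} on an MPC}

We first show that short messages along fixed routes cost little more than their length.

\begin{claim}\label{cl:route}
Fix a permutation of an array of at most $M$ items. After a preparation with $O(1)$ rounds and $O(M)$ communication, one can send $t\le\lambda$ bits from every item to its image in $O(1)$ rounds, using $O(Mt/\lambda+M/\sqrt S)$ words.
\end{claim}

\begin{proof}
Write the destinations in base $f=\lceil\sqrt S\rceil$, with $O(1)$ digits. The permutation is the composition of the stable sorts by these digits, starting from the least significant one. In each sort, the items of one machine that have the same digit go to consecutive positions, and so to at most two machines. Each machine therefore sends at most $2f$ packets. In the preparation, senders and receivers record which positions each packet serves. Afterwards a packet needs only a header and the concatenated messages.
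\end{proof}

Next we spread small identifiers digit by digit, adapting an idea from distributed leader election \cite{CMRZ19}. Write each identifier as a string of $s$ digits, each of $\lceil\lambda/s\rceil$ bits. Let $\infty$ be a symbol larger than every digit, and compare strings lexicographically. Each vertex $u$ holds a string $z(u)$ of length $s$, initially $\infty\cdots\infty$.

\begin{framed}
\begin{algo}[Spreading identifiers]\label{alg:flood}
Repeat $2s$ times, simultaneously for all vertices $u$:
\begin{enumerate}
\item Let $y$ be the least of $\ID(u)$ and the strings $z(v)$ of the neighbors $v$ of $u$.
\item If $y<z(u)$, let $p$ be the first position in which they differ, and set $z(u):=y_1\cdots y_p\infty\cdots\infty$. In this case $u$ also resets its pointer. It has no pointer if $y=\ID(u)$, and otherwise it points to a neighbor that supplied $y$.
\end{enumerate}
\end{algo}
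\end{framed}

Every change strictly decreases $z(u)$, and the new value is at least $y$.

\begin{claim}
The final pointers form a forest, and any two of its roots are at distance more than $s$ in $G$.
\end{claim}

\begin{proof}
If $u$ points to $v$ at the end, then $z(v)\le z(u)$. In the case of equality, $v$ made its last change before $u$ did. So there are no cycles.

Write $z^{[j]}$ for the first $j$ symbols of a string $z$. We show that if $u$ is within distance $k$ of $x$, then $z(u)^{[j]}\le\ID(x)^{[j]}$ after $k+j$ iterations. This is trivial for $j=0$. For $j\ge1$, consider iteration $k+j$. By induction, $z(u)^{[j-1]}\le\ID(x)^{[j-1]}$ at its start. Also $y^{[j]}\le\ID(x)^{[j]}$, either because $u=x$ or by induction for a neighbor of $u$.

Suppose that the desired inequality does not hold yet. Then $z(u)$ agrees with $\ID(x)$ in the first $j-1$ positions and is larger in position $j$. So $u$ makes a change with $p\le j$. If $p<j$, the new string is smaller than $\ID(x)$ already within the first $p$ positions. If $p=j$, it begins with $y^{[j]}$. This completes the induction.

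Every vertex makes a change in the first iteration, and the last change of a root $u$ had $y=\ID(u)$. Taking $k=j=s$ gives $\ID(u)\le z(u)\le\ID(x)$ for all $x$ within distance $s$ of $u$. Since identifiers are distinct, no other such $x$ is a root.
\end{proof}

To run Algorithm \ref{alg:flood}, we sort the arcs by tail and let each arc store the string of its head. The minima are then computed locally. The exceptions are the vertices whose arcs span several machines, and they are handled by prefix computations on $O(M/S)$ words. A change is described by $p$ and $y_p$, that is, by $O(\lambda/s+\log s)=O(\lambda/s)$ bits. It is sent from each arc to its twin using Claim \ref{cl:route}. All $2s$ iterations together cost $O(M)$ words.

We now apply Theorem \ref{thm:cc}(a) repeatedly to the non-isolated vertices of the forest. Each application removes at least one percent of the forest edges. After $O(\log s)$ applications, whose costs sum to $O(M)$, at most $M/s$ forest edges remain.

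The balls of radius $s/2$ around the original roots are disjoint. Each ball has at least $s/2$ vertices, unless it is an entire component of $G$. In the latter case the tree of that root spans the component. Hence all but $2M/s+2n/s$ of the contracted vertices represent entire components. We rename the arcs, delete the loops, retire the isolated vertices, and form the blocks by sorting. \qed

\section{Reducing the number of vertices by a polylogarithmic factor}\label{sec:sweep}

\subsection{Sweeps}

A sweep starts from a $\rho$-blocked graph and has two parameters: a divisor $q$ of $\rho$, and a bound $L$ on the levels. Every vertex name carries a \emph{level} in $\{0,\dots,L\}$, initially $0$. The level of a block is the level of its current owner.

Each block is cut into $q$ equal \emph{portions} and has a \emph{cursor}, initially at the first portion. The arcs under the cursors are \emph{active}. A block whose cursor has passed its last portion is \emph{exhausted}.

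Arcs are not rewritten during a sweep. We keep a table that maps the initial vertices to the current ones, and we update only this table after each move. An arc is \emph{flat} if its current endpoints are distinct and have the same level.

\begin{framed}
\begin{algo}[One step of a sweep]\label{alg:sweep}\leavevmode
\begin{enumerate}
\item Each vertex that is joined to a vertex of higher level by an active arc, in either direction, moves to such a vertex of maximum level. The other vertices stay.
\item Apply a \emph{rule} that advances some cursors and moves some vertices to higher levels. The rule must satisfy the following condition for every unexhausted block of level less than $L$.
\begin{itemize}
\item[$(*)$] If every active arc of the block is flat or a loop, then its cursor advances or its level rises.
\end{itemize}
\end{enumerate}
\end{algo}
\end{framed}

On a PRAM, line 1 gives each vertex an array indexed by levels. The active arcs write into these arrays, and each vertex scans its own. This takes $O(L)$ time, with $O(L)$ work per vertex and $O(M/q)$ work for the arcs. On an MPC we sort the active arcs instead.

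\begin{lemma}\label{lem:sweep}
After $2(L+q)$ steps, every block is exhausted or has level $L$.
\end{lemma}

\begin{proof}
Take an unexhausted block of level $j<L$ at the start of a step. It suffices to show that its cursor advances or its level rises within two steps.

Suppose that its level is still $j$ after line 1. Each head of one of its active arcs that had level less than $j$ has moved to level at least $j$, because it chose a neighbor of \emph{maximum} level. So all these heads now have level at least $j$.

If they all have level exactly $j$, then $(*)$ applies. Otherwise some active arc of the block has a head of level greater than $j$. Unless the block advances or rises in line 2, this is still so at the start of the next step, and then line 1 raises the block.
\end{proof}

\subsection{The vertex sweep}

\begin{lemma}\label{lem:vertex}
Let $r=O(\kappa)$ and $\rho'$ be powers of two with $\kappa\le r^2\le\rho'\le2^r$. An $r^2$-blocked graph can be reduced to a $\rho'$-blocked graph whose vertex names lie in a range of size $M/2^r$. This takes $O(\kappa^2)$ time and $O(M)$ work on a PRAM, or $O(\kappa)$ rounds and $O(M)$ communication on an MPC.
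\end{lemma}

\begin{proof}
We run a sweep with $q=r$, $L=70r$, and the following rule. A block advances if all its active arcs are loops. Each vertex of level less than $L$ that is the tail of a flat active arc points along one such arc. We cover the pointing vertices by disjoint connected groups so that, at each level, the number of groups is at most $0.99$ times the number of vertices covered. On a PRAM we use Lemma \ref{lem:tools}(b) for this. On an MPC we apply Theorem \ref{thm:cc}(a) to the pointer graphs of all levels in parallel. Each group moves to one of its members, whose level increases by one. This rule satisfies $(*)$.

Let $\nu_j$ be the number of names that ever have level $j$. A name that is covered by a group at level $j$ either rises or ceases to be a vertex. In the second case it never returns, because all moves go to current vertices. So each name is covered at most once at level $j$, and $\nu_{j+1}\le0.99\nu_j$. Since $0.99^{70}<1/2$, we get $\nu_L\le\nu_0/2^r=O(M/(r^22^r))$.

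By Lemma \ref{lem:sweep}, after $O(r)$ steps all arcs leaving a vertex of level less than $L$ are loops. Twins are stored, so no non-loop arc enters such a vertex either. We retire these vertices and compact the others into a range of size $M/2^r$.

A step costs $O(M/q+L\cdot M/r^2)=O(M/r)$ work or communication, and it takes $O(\kappa)$ time or $O(1)$ rounds. It remains to form the new blocks. On an MPC we sort. On a PRAM we treat the $O(M/r^2)$ old blocks as items and link them by current owner, which costs $O(\kappa M/r^2)=O(M)$ work. We pack them $\rho'/r^2$ at a time, and we copy their arcs with renamed endpoints.
\end{proof}

\begin{theorem}\label{thm:vertex}
Let $a\ge2$ be a constant. Within the bounds of Theorem \ref{thm:first}, one can reduce $G$ to a $4^\kappa$-blocked graph whose vertex names lie in a range of size $M/2^{a\kappa}$.
\end{theorem}

\begin{proof}
Let $r_1$ be the least power of two with $r_1\ge a\kappa$. Apply Theorem \ref{thm:first}, then Lemma \ref{lem:vertex} with $(r,\rho')=(r_0,r_1^2)$, and then Lemma \ref{lem:vertex} with $(r,\rho')=(r_1,4^\kappa)$.
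\end{proof}

\section{Deterministically reducing the number of edges}\label{sec:edges}

We now run one more sweep, in which the number of vertices falls doubly exponentially with the level, and in which every block becomes exhausted.

\subsection{Collecting neighbors and selecting leaders}

In this subsection $b$ is an integer with $\lambda^{12}\le b\le M$, and the exponents hidden in $\poly(b)$ are absolute constants. A \emph{table} is an array of at most $b^4$ cells. A \emph{witness} is an array of at most $b^9$ cells that contains more than $b$ distinct values.

We hash modulo small primes, as in \cite{FKS84}. For a set of at most $b$ integers in $[0,2^b)$, the product of all differences is less than $2^{b^3}$. Therefore:
\begin{itemize}
\item[(P)] At most $b^3$ primes $p$ fail to make $x\mapsto x\bmod p$ injective on the set, whereas there are at least $b^{7/2}$ primes $p\le b^4$.
\end{itemize}
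This lets us \emph{compress} an array of at most $b^8$ such integers in $O(1)$ time with $\poly(b)$ work. We test every modulus $p\le b^4$ on every pair of distinct values. If some modulus is injective, we obtain a table of all the values. Otherwise, by (P), the array is a witness.

The next lemma combines compression with the doubling of names of Karp, Miller and Rosenberg \cite{KMR72}.

\begin{lemma}\label{lem:collect}
Suppose we are given items $(v,x)$, where $v$ is a vertex with its own parameter $b$ and $x$ has $O(\lambda)$ bits. On a PRAM, in $O(\kappa)$ time, each $v$ can obtain either a table of all its values $x$ or a witness consisting of such values. The work is $O(\lambda)$ per item and $\poly(b)$ per vertex.
\end{lemma}

\begin{proof}
Pad the values so that their length is a power of two. For each $v$ and each dyadic interval $I$ of bit positions, we name the substrings $x_I$ of the values of $v$ by distinct numbers less than $b^4$. Single bits name themselves.

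For a longer interval, each item writes $x$ into an array of $b^8$ cells belonging to $(v,I)$. The cell is indexed by the names of the two halves of $x_I$. Then $v$ compresses the set of occupied indices. If it finds an injective modulus, the residues are the new names. Otherwise more than $b$ cells are occupied. They hold distinct values, so $v$ has a witness and stops.

All intervals of the same length are treated in parallel, and there are $O(\lambda)$ intervals in total. At the end, each item writes $x$ into the table cell given by the name of the whole string.
\end{proof}

We select leaders by pairwise independent sampling followed by an alteration, as Fischer et al.\ \cite{FGG22} do on an MPC.

\begin{lemma}\label{lem:leaders}
Let $U\subseteq\{1,\dots,N\}$ with $N\le M$, and let each $v\in U$ have a witness $W_v$ with values in $\{1,\dots,N\}$. One can compute an integer $N'\le8N/\sqrt b$ and a map $f:U\to\{1,\dots,N'\}$ such that $f(u)=f(v)$ only if $W_u\cup\{u\}$ and $W_v\cup\{v\}$ intersect. This takes $O(\kappa)$ time on a PRAM, or $O(1)$ MPC rounds, with $N\poly(b)$ work or communication.
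\end{lemma}

\begin{proof}
Find a prime $P\in(b^4,2b^4]$ by parallel trial division. A \emph{seed} is a triple $(p,a,a')$ with $2\le p\le b^4$ and $0\le a,a'<P$. It makes $x$ a \emph{leader} if
\[
\bigl(a\cdot(x\bmod p)+a'\bigr)\bmod P<P/\sqrt b .
\]
Mark all leaders, and all $v\in U$ for which $W_v$ contains no leader.

Choose $a$, $a'$ and a prime $p$ uniformly at random. Each $x$ is a leader with the same probability $\theta\in[b^{-1/2},2b^{-1/2}]$. Fix $b$ distinct values of $W_v$. By (P), their residues modulo $p$ are distinct except with probability at most $b^{-1/2}$. If the residues are distinct, the events of being a leader are pairwise independent. By Chebyshev's inequality, none of them occurs with probability at most $1/(b\theta)\le b^{-1/2}$. Hence some seed marks at most $4N/\sqrt b$ elements.

We try all $\poly(b)$ seeds in parallel, compact the marked elements of each, and take the seed with the smallest resulting range. We let $f(v)$ be the new number of any marked element of $W_v\cup\{v\}$.
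\end{proof}

\subsection{Levels and slots}\label{sec:slots}

Each step or phase below spends $\poly(b)$ work, space and new edges on a vertex with parameter $b$. Fix an integer constant $c$ such that each of these quantities is at most $b^{c-1}$. Given an integer $\beta_0\ge12\kappa$, define
\[
\beta_{j+1}=\beta_j+\lfloor\beta_j/(4c)\rfloor,\qquad b_j=2^{\beta_j},\qquad N_j=\lfloor M/b_j^{\,c}\rfloor .
\]
We reserve $N_j$ names, called \emph{slots}, for level $j$, and we use the parameter $b_j$ at that level. The initial vertices must fit into the slots of level $0$. Let $K$ be the last level with $N_K\ge1$. Since the $\beta_j$ grow geometrically,
\[
K=O(1+\log(\lambda/\beta_0))=O(\kappa).
\]

A vertex of level $j$ is called \emph{saturated} in a step or phase if it has obtained a witness consisting of vertices of level $j$ in its own component. To \emph{promote} the saturated vertices, we apply Lemma \ref{lem:leaders} at every level $j$. We take the next $N'$ unused slots of level $j+1$, and send $v$ to the $f(v)$-th of them. Vertices with the same image are connected, so this is a move.

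We will promote at most $\lambda^2$ times in all. During the first $\lambda^2$ promotions, the number of slots requested at level $j+1$ is an integer bounded by
\[
8\lambda^2N_j/\sqrt{b_j}\le M/b_j^{\,c+1/4}\le M/b_{j+1}^{\,c}.
\]
So the slots suffice, and in particular no level exceeds $K$.

The cost of all slots in one step or phase is at most
\begin{equation}\label{eq:slots}
\sum_jN_jb_j^{\,c-1}\le\sum_jM/b_j\le2M/\lambda^{12}.
\end{equation}
To process the levels simultaneously, we allot each of them $M/\lambda^{12}$ operations in every PRAM step. This adds $o(M)$ work overall.

We also keep an array of edges, called the \emph{store}. In each step or phase, every slot has a fresh region of the store into which it may write. By \eqref{eq:slots}, the store never has more than $2M/\lambda^{10}$ cells. We can therefore rename all its edges after every move.

\subsection{The edge sweep}

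\begin{lemma}\label{lem:edge}
A $4^\kappa$-blocked graph with vertex names at most $N_0$ can be reduced to a graph whose edges all lie in the store. This takes $O(K+1)$ promotions. It costs $O(\kappa^2)$ time and $O(M)$ work on a PRAM, or $O(K+1)$ rounds and $O(M)$ communication on an MPC.
\end{lemma}

\begin{proof}
Let $L=K+1$, and let $q$ be the least power of two with $q\ge L$. We run a sweep with the following rule.
\begin{enumerate}
\item Among the flat active arcs, elect one for each ordered pair of endpoints. Call a block \emph{live} if it contains an elected arc.
\item Each vertex obtains a table of all its live blocks, or a witness consisting of live blocks.
\item A vertex with a table copies the elected arcs of these blocks to the store. Each of its blocks whose active arcs are all flat or loops then advances.
\item A vertex with a witness copies the heads of the elected arcs in these blocks, and becomes saturated. The saturated vertices are promoted.
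\end{enumerate}
In item 4, distinct live blocks of a vertex supply distinct heads, and the copy occupies at most $b_j^8\cdot4^\kappa\le b_j^9$ cells. So it is indeed a witness. The rule satisfies $(*)$, since every owner either has a table or is promoted.

No vertex reaches level $L$. By Lemma \ref{lem:sweep}, all blocks are exhausted after $O(q)$ steps. When a cursor passes an arc, that arc is a loop or is parallel to a stored edge, and later moves preserve both properties. So at the end the store represents the entire graph.

On a PRAM, item 1 uses Lemma \ref{lem:tools}(a). Item 2 uses Lemma \ref{lem:collect} with one item per block, which costs $O(\lambda M/4^\kappa)=O(M/\lambda)$ work for the items. On an MPC both are done by sorting the active arcs. Together with \eqref{eq:slots}, a step costs $O(M/q)$ work or communication, and it takes $O(\kappa)$ time or $O(1)$ rounds.
\end{proof}

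Combining Theorem \ref{thm:vertex} for $a=12c$ with Lemma \ref{lem:edge} for $\beta_0=12\kappa$ gives our substitute for edge sampling.

\begin{theorem}\label{thm:sparse}
Within the bounds of Theorem \ref{thm:first}, one can deterministically reduce $G$ to a graph with at most $2M/\lambda^{10}$ edges, all of whose components have diameter at most $D$.
\end{theorem}

\section{Deterministic work-efficient connectivity}\label{sec:conn}

\subsection{Connectivity on a PRAM}

We continue from Theorem \ref{thm:sparse}, with the same levels, slots and store. Stored edges are treated as undirected. Let $R=2^\kappa$, and let $H_j$ be the subgraph induced by the vertices of level $j$. Like Liu et al.\ \cite{LTZ20}, we expand neighborhoods in hash tables. We repeat the following phase until all edges are loops.

\begin{framed}
\begin{algo}[One phase]\label{alg:phase}\leavevmode
\begin{enumerate}
\item Each vertex of level $j$ collects its closed neighborhood in $H_j$ by Lemma \ref{lem:collect}. It is saturated if it obtains a witness.
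\item Repeat $\kappa$ times, for all unsaturated vertices $v$ simultaneously. If the table of $v$ contains a saturated vertex, then $v$ copies its witness and becomes saturated. Otherwise $v$ compresses the union of the tables of the vertices in its table. This gives $v$ a new table or makes it saturated.
\item Each unsaturated vertex adds to the store an edge between every two vertices of its table.
\item In a single move, promote the saturated vertices, and send each unsaturated vertex to the least vertex of its table.
\item Twice in succession: each vertex with a neighbor of higher level moves to such a neighbor.
\end{enumerate}
\end{algo}
\end{framed}

By induction on the repetitions in line 2, the table of a vertex that is still unsaturated in line 3 is its entire ball of radius $R$ in $H_j$. All new edges join connected vertices. The maps in lines 4 and 5 are moves, and they never lower a level.

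Define the \emph{weight} of an edge as $R^{-j}$, where $j$ is the smaller of the levels of its endpoints. The weight of a path is the sum of the weights of its edges. Moves do not increase weights.

\begin{lemma}\label{lem:weight}
Suppose that $x$ and $y$ are joined by a path of weight $w$ at the start of a phase. At the end of the phase their images are equal, or adjacent, or joined by a path of weight at most $2w/R$.
\end{lemma}

\begin{proof}
We use the following property of each of the two moves in line 5.
\begin{itemize}
\item[$(\dagger)$] If both ends of an edge have level at least $j$, and one has level greater than $j$, then after the move both have level greater than $j$.
\end{itemize}
Call an edge of the path \emph{steep} if its ends have different levels at the start of the phase. By $(\dagger)$, the weight of a steep edge drops by a factor of at least $R$.

The other edges form maximal \emph{runs}, each within one level. Cut every run at its saturated vertices into \emph{stretches}, so that all interior vertices of a stretch are unsaturated.

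Consider a stretch of $\ell$ edges at level $j$, and cut it into $\lceil\ell/R\rceil$ parts of at most $R$ edges. A part with at least two edges has an unsaturated interior vertex, whose table contains both ends of the part. So after line 3 we can replace the stretch by $\lceil\ell/R\rceil$ edges. If $\ell>R$, this multiplies its weight by at most $2/R$. If $\ell\le R$, the stretch becomes a single edge $e$, and there are four cases.
\begin{enumerate}
\item \emph{An end of $e$ is saturated.} That end rises in line 4. By $(\dagger)$, the final weight of $e$ is at most $R^{-j-1}$, which is at most $1/R$ times the weight of the stretch.
\item \emph{An end of $e$ has a neighbor on the path of level greater than $j$.} By $(\dagger)$, that end has level greater than $j$ after the first move of line 5. After the second move both ends of $e$ do. So again the final weight of $e$ is at most $R^{-j-1}$.
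\item \emph{An end of $e$ has a neighbor on the path of level less than $j$.} The steep edge to that neighbor has weight at least $R^{-j+1}$. We charge the weight of $e$, which is at most $R^{-j}$, to this steep edge. A steep edge is charged only by the stretch at its upper end.
\item \emph{None of the above holds.} Then the stretch is an entire run, and its ends have no further neighbors on the path. So $e$ joins $x$ and $y$, and their images are equal or adjacent.
\end{enumerate}
Unless case 4 occurs, each stretch and each steep edge accounts for at most $2/R$ times its old weight, including charges. The image of the modified path is then a walk of weight at most $2w/R$, and it contains the required path.
\end{proof}

\begin{theorem}\label{thm:pram}
Let $G$ be given by adjacency arrays, and let all its components have diameter at most $D$. The components can be found deterministically on an ARBITRARY CRCW PRAM in $O(\log D+(\log\log n)^2)$ time with $O((m+n)\alpha(m,n))$ work. The algorithm uses $O((m+n)n^\varepsilon)$ cells of uninitialized memory, for any fixed $\varepsilon>0$.
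\end{theorem}

\begin{proof}
After Theorem \ref{thm:sparse}, any two connected vertices are joined by a path of weight at most $D$. Every edge has weight at least $R^{-K}$, and vertices that are equal or adjacent remain so. By Lemma \ref{lem:weight}, every component is therefore a clique after $t$ phases as soon as $(R/2)^t>DR^K$. This holds for some $t=O(1+K+(\log D)/\kappa)$.

Now consider one phase on a clique whose least level is $j$. If some vertex of the clique has level greater than $j$ after line 4, then line 5 raises the least level. Otherwise all its vertices had level $j$ and were unsaturated. Then each table was the whole clique, and line 4 sent the clique to one vertex. So $K+1$ further phases turn every component into a single vertex, which serves as its label.

There are thus $O(\kappa+(\log D)/\kappa)$ phases. Together with Lemma \ref{lem:edge}, this is fewer than $\lambda^2$ promotions, as Section \ref{sec:slots} requires. Each phase takes $O(\kappa)$ time, for a total of $O(\log D+\kappa^2)$. A phase spends $O(\lambda)$ work per cell of the store, in addition to the cost \eqref{eq:slots} of the slots. So all phases together take $o(M)$ work, and the work is dominated by Theorem \ref{thm:sparse}. The memory is dominated by Lemma \ref{lem:tools}(a).
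\end{proof}

\subsection{Connectivity on an MPC}

\begin{theorem}\label{thm:mpc}
Let $0<\delta<1$ be constant, and let all components of $G$ have diameter at most $D$. The components can be found deterministically in $O(\log D+\log\log_{m/n}n)$ rounds on an MPC with $O(n^\delta)$ local space and $O(m+n)$ global space, with $O(m+n)$ words of communication in total.
\end{theorem}

\begin{proof}
If $M/n<2^{12c\kappa}$, then $\log\log_{m/n}n=\Theta(\kappa)$, and we apply Theorem \ref{thm:sparse}. Otherwise sorting already makes $G$ a $4^\kappa$-blocked graph. We then apply Lemma \ref{lem:edge} directly with $\beta_0=\lfloor\log(M/n)/c\rfloor$, for which $K=O(\log\log_{m/n}n)$.

In both cases, $O(\log\log_{m/n}n)$ rounds and $O(M)$ communication leave a graph with at most $n$ vertices and $O(M/\lambda^{10})$ edges. We make it simple and retire its isolated vertices. To restore its density, we add a disjoint clique on $\lfloor\sqrt{M/\lambda}\rfloor\le n$ new vertices.

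The resulting graph has $m'=\Theta(M/\lambda)$ edges and $n'\le2n$ vertices. In the second case $M/n\ge\lambda^{12}$, so $\log(m'/n')=\Omega(\log(M/n))$. Hence in both cases Theorem \ref{thm:cc}(b) finds its components in $O(\log D+\log\log_{m/n}n)$ rounds. This is at most $O(\lambda)$ rounds. Each of them communicates no more than the global space $O(M/\lambda)$ used by that algorithm, so the total is $O(M)$.
\end{proof}

\section{Conclusions}

We have shown that connectivity algorithms with time logarithmic in the diameter need neither randomness nor a pass over all edges in every round. The reduction of Theorem \ref{thm:sparse} makes no assumption about the diameter. It can therefore precede other connectivity algorithms and absorb their polylogarithmic overheads.

Two questions about the PRAM remain. The first is whether the factor $\alpha(m,n)$ can be removed. Linear work has recently been achieved deterministically for other basic graph problems \cite{GJ26,HM26}. By our results, it would suffice to prove Theorem \ref{thm:first} with linear work, that is, to shrink the number of vertices by a factor of only $\Theta(\log\log n)$.

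The second is whether the additive term can be lowered to $O(\log\log n)$. Our algorithm performs an approximate counting at each of its $O(\log\log n)$ levels, and we do not know how to share this cost between levels.

\appendix

\section{Proof of Lemma \ref{lem:tools}}\label{app}

\paragraph{(a) Election.}
Split the keys into $O(1/\varepsilon)$ digits of $\lfloor\varepsilon\log n\rfloor$ bits, and give every item the name $0$. For each digit in turn, every item writes its index into the cell addressed by its name and this digit. It then reads that cell as its new name. At the end, two items have the same name exactly when their keys agree, and this name is the index of an item with that key. We use $O(Xn^\varepsilon)$ cells. A cell is read only just after being written, so no initialization is needed.

\paragraph{(b) Grouping.}
We start with the indices as colors and apply deterministic coin tossing \cite{CV86} twice. In each application, an item replaces its color by the pair consisting of the first bit position in which it differs from the color of its target, and its own bit there. An item without a pointer uses position $0$. This leaves $k=\Theta(\kappa)$ possible colors, and the two ends of each pointer have different colors.

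Next we arrange the items by color. One processor for every $k$ consecutive items counts their colors sequentially. We apply Lemma \ref{lem:gz} to all the counts, listed color by color, and the same processors copy the items to the positions obtained. The color classes now occupy disjoint ranges of total length $O(X)$.

We process the colors one after another. A pointing item becomes a \emph{leaf} if it is not a \emph{center} and its target is not a leaf, and it then declares its target a center. Items of one color do not point to each other, so no item becomes both a leaf and a center.

At the end, a pointing item that is neither a leaf nor a center points to a leaf. So the pointers of all items other than centers form trees of depth at most two, rooted at the centers. Each center has a leaf of its own, and therefore at least half of the pointers are used.

\paragraph{(c) Linking.}
We use an unordered version of the chaining in \cite{BDH91}. Every item has a \emph{class}, initially its key, and a \emph{tag}, initially its index padded to a length that is a power of two. Tags are distinct within each class. If tags have one bit, then each class has at most two items and is linked directly.

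Otherwise we use (a) to elect one item for each pair consisting of a class and an upper half of a tag. The other items with that pair are its \emph{followers}. The elected items of an old class form a new class, with their upper halves as tags. The followers of an elected item form a new class, with their lower halves as tags. Class names are kept short using (a).

We link all new classes recursively, in parallel. Then each elected item that has followers exchanges successors with one of them. This joins each old class into one circular list. The recursion has $O(\kappa)$ levels, and each costs $O(1)$ time and $O(X)$ work.

\paragraph{(d) Packing.}
We regard the items as segments of length one and repeat the following $\log\rho$ times. A segment that is alone in its list is set aside. Every other segment points to its successor, and we apply (b). Each tree consists of two or three consecutive segments. We concatenate them, record their offsets and the total length, and compact the new segments.

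The number of participating segments at least halves in each repetition. So the work is $O(X)$, and at most $\nu+X/\rho$ segments remain, including those set aside. Using Lemma \ref{lem:gz}, we allocate $\lceil\ell/\rho\rceil$ consecutive blocks to each remaining segment of length $\ell$. Undoing the concatenations tells every item its offset in its segment, and hence its cell. \qed

\end{document}
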